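\documentclass{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xspace,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\myparagraph}[1]{\paragraph{#1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newsavebox{\mybox}
\newenvironment{problem}[1]
{\begin{center}\begin{lrbox}{\mybox}\begin{minipage}{0.96\columnwidth}#1\\}
{\end{minipage}\end{lrbox}\fbox{\usebox{\mybox}}\end{center}}

\newcommand{\GMSQ}{\textsc{Generalized Minimal Suffix Queries}\xspace}
\newcommand{\GMRQ}{\textsc{Generalized Minimal Rotation Queries}\xspace}
\newcommand{\AMSQ}{\textsc{Auxiliary Minimal Suffix Queries}\xspace}
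\newcommand{\CQ}{\textsc{Cover Queries}\xspace}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\MinSuf}{\mathrm{MinSuf}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\sub}{\subseteq}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{Minimal Suffix and Rotation of Concatenated Substrings\\ in Optimal Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We preprocess a text of length $n$ over an alphabet of size $\sigma$ in order to find the lexicographically minimal suffix of any concatenation of $k$ of its substrings.
Kociumaka (CPM 2016) answers such queries in $\Oh(k^2)$ time, with $\Oh(n)$ words of space and $\Oh(n)$ construction time.
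We answer them in $\Oh(k)$ time with $\Oh(n/\log_\sigma n)$ words, after deterministic $\Oh(n/\log_\sigma n)$-time preprocessing of the packed text.
All three bounds are optimal for machine words of $\Theta(\log n)$ bits.
The same bounds hold for maximal suffixes and for minimal and maximal rotations.
We also compute the Lyndon factorization of the concatenation in $\Oh(k+m)$ time, where $m$ is the number of distinct factors, instead of $\Oh(k^2m)$.

The solution rests on a constant-time query about two substrings, which summarizes the candidates for the minimal suffix by $\Oh(1)$ positions and one substring of the text.
We implement it with string synchronizing sets, fusion trees, and tabulation.
\end{abstract}

\section{Introduction}

The minimal suffix, the minimal rotation, and the Lyndon factorization~\cite{CFL} are three closely related ways in which the lexicographic order singles out positions of a string.
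Duval~\cite{Duval} showed how to compute each of them in linear time.
Algorithms dealing with repetitions often need these objects for many substrings of one text, for instance to group periodic substrings by the minimal rotations of their periods.
Algorithms for edited texts need them for strings glued together from several substrings.
This motivates preprocessing a text $T$ of length $n$ for the following queries.

\begin{problem}{\GMSQ}
The input is a list of fragments $v_1,\ldots,v_k$ of $T$, each specified by its endpoints. The output is the position where the smallest non-empty suffix of $v_1\cdots v_k$ starts.
\end{problem}
\begin{problem}{\GMRQ}
For the same input, the output is a shift that produces the smallest rotation of $v_1\cdots v_k$.
\end{problem}

For minimal suffixes and $k=1$, Babenko et al.~\cite{Babenko} gave a trade-off between query and construction time.
Kociumaka~\cite{K16} then obtained constant query time after $\Oh(n)$-time preprocessing, and he extended his data structure to answer both queries above in $\Oh(k^2)$ time.
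To our knowledge, these have remained the best bounds.
They leave two gaps.
The query time is quadratic in the size of the query.
Moreover, a text over an alphabet of size $\sigma$ occupies only $\Oh(n/\log_\sigma n)$ machine words, so both the space and the construction time may exceed the input size by a factor of $\log n$.

We close both gaps at once (Theorem~\ref{thm:main} and Corollary~\ref{cor:rot}).
Our data structure takes $\Oh(n/\log_\sigma n)$ words, is built in $\Oh(n/\log_\sigma n)$ time, and answers both queries in $\Oh(k)$ time.
None of the three bounds for \GMSQ can be improved (Proposition~\ref{prop:lower}).
The space and construction bounds appear to be new already for $k=1$, and the query bound appears to be new even with $\Oh(n)$ space.

We work in the word RAM model with words of $\Omega(\log n)$ bits, and we use no randomization.
The text is over the alphabet $\{0,\ldots,\sigma-1\}$, where $2\le\sigma=n^{\Oh(1)}$.
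It is given in \emph{packed} form, that is, with $\ceil{\log\sigma}$ bits per letter.
All query times are worst-case.

\myparagraph{Applications}
We compute the Lyndon factorization $\gamma_1^{\mu_1}\cdots\gamma_m^{\mu_m}$ of a concatenation of $k$ fragments in $\Oh(k+m)$ time, which is linear in the size of the query and the answer (Theorem~\ref{thm:lyndon}).
The bound in~\cite{K16} is $\Oh(k^2m)$.
Our rotation queries also give constant-time access to the Lyndon root of any periodic fragment with a known period.
Charalampopoulos et al.~\cite{Squares} name the computation of these roots as an obstacle to counting squares in packed strings, and they introduce a substitute notion to get around it.

\myparagraph{Related work}
Constant query time after $\Oh(n/\log_\sigma n)$-time preprocessing is known for longest common extensions~\cite{KK19} and for internal pattern matching~\cite{IPM}.
Bannai and Ellert~\cite{BE} build the succinct Lyndon array of the whole text within the same time.
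Amir et al.~\cite{Amir} compute an implicit representation of the Lyndon factorization of a text after $k$ edits in $k\log^{\Oh(1)}n$ time.
The data structure of~\cite{K16} uses the inverse suffix array.
This array has recently been shown to admit constant-time access in compact space~\cite{KK26}, but we know of no $\Oh(n/\log_\sigma n)$-time construction of such an index, and we avoid it.

We build on several earlier ideas.
Our contenders are a variant of the significant suffixes of I et al.~\cite{I16}.
The fact that an interval followed by a long context has only $\Oh(1)$ relevant positions comes from~\cite{Babenko,K16}.
The plan of storing fusion trees at sampled positions and tabulating the smallest scale is from~\cite{K16}.
Our encoding of periodic prefixes follows Kempa and Kociumaka~\cite{KK19}.
The elimination rule of Section~\ref{sec:tour} is the one used for finding minimal rotations in linear time; see Shiloach~\cite{Shiloach}.
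Amortizing over the number of fragments that represent a string is in the spirit of Gawrychowski's work on compressed pattern matching~\cite{Gaw}.

\myparagraph{Outline of the paper}
Section~\ref{sec:prelim} lists the tools and reduces the alphabet to five letters.
Section~\ref{sec:comb} contains the combinatorics.
In Section~\ref{sec:cover} we introduce \CQ, which concern just two fragments, and answer them in constant time after sublinear preprocessing.
In Section~\ref{sec:gmsq} we use $k$ such queries to find $\Oh(k)$ candidates for the minimal suffix, and we select the best one in $\Oh(k)$ time.
Rotations and Lyndon factorizations are treated in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Positions in strings are numbered from $1$.
We write $[i..j]$, $[i..j)$, and $(i..j]$ for intervals of integers, $S[i..j]$, $S[i..j)$, and $S(i..j]$ for the corresponding \emph{fragments} of $S$, and $S[i..]$ for a suffix.
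A \emph{$k$-fragment} is a concatenation of at most $k$ non-empty fragments of the text, stored as a list of endpoints.
The lexicographic order is denoted by $\prec$, and $\lcp(x,y)$ is the length of the longest common prefix of $x$ and $y$.
Two strings \emph{mismatch} if neither is a prefix of the other.
In that case, appending anything to either of them does not change their order.
A position $p$ is the \emph{centre of a square} in $S$ if $S[p-d..p)=S[p..p+d)$ for some $d\ge1$.

The smallest non-empty suffix of $S$ is denoted by $\MinSuf(S)$.
As in~\cite{K16}, $\MinSuf(v,w)$ is the smallest string $sw$ such that $s$ is a possibly empty suffix of $v$.
A string $\gamma$ is a \emph{Lyndon word} if $\MinSuf(\gamma)=\gamma$.
The \emph{Lyndon factorization} of $S$ is its unique representation $\gamma_1^{\mu_1}\cdots\gamma_m^{\mu_m}$ with Lyndon words $\gamma_1\succ\cdots\succ\gamma_m$ and exponents $\mu_i\ge 1$~\cite{CFL}.

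\myparagraph{Five letters}
Consider the alphabet $\#\prec{\diamond}\prec\mathtt{0}\prec\mathtt{1}\prec\$$, whose extreme letters are called \emph{sentinels}.
Let $\varphi$ be the morphism that maps each original letter to $\diamond$ followed by its $\ceil{\log\sigma}$ bits, starting from the most significant one.
It preserves the lexicographic order, also when a sentinel is appended to both strings.
A suffix of $\varphi(S)$ that starts with a bit is larger than every suffix that starts with $\diamond$.
Hence the smallest suffix starting in a given non-empty prefix of $\varphi(S)$ starts with $\diamond$.
For the same reason, $\varphi$ preserves Lyndon words and Lyndon factorizations.
It therefore suffices to answer our queries for images of strings under~$\varphi$.

The text $\$\varphi(T)\#$ has length $N=\Theta(n\log\sigma)$.
Using a lookup table for chunks of at most $\frac12\log n$ input bits, we compute its packed form in $\Oh(n/\log_\sigma n)=\Oh(N/\log N)$ time.
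From now on, except in statements that mention $\sigma$, the symbols $T$ and $n$ refer to this new text, and our goal is $\Oh(n/\log n)$ construction time.
This also bounds the space.
We may assume that $n$ exceeds a suitable constant, and we set
\[\tau=\floor{\tfrac1{40}\log n},\qquad h=3\tau-1.\]
With three bits per letter, a table indexed by $6\tau$ letters and $\Oh(1)$ lengths has $o(\sqrt n)$ entries.
We can thus afford polylogarithmic time per entry.

\myparagraph{Synchronizing sets}
We call a string of length $h$ \emph{periodic} if it has a period at most $\tau/3$.
The following results hold for any constant alphabet size $\sigma_0$ and $\tau=\floor{\epsilon\log_{\sigma_0}n}$ with a constant $0<\epsilon<\frac15$. We state them for our parameters.

\begin{theorem}[{\cite[Sections 3--5 and 8]{KK19}}]\label{thm:kk}
In $\Oh(n/\log n)$ deterministic time one can compute:
\begin{enumerate}[(a)]
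\item a data structure returning $\lcp(T[i..],T[j..])$ in $\Oh(1)$ time;
\item a set $\Sync\sub[1..n-2\tau+1]$ of size $\Oh(n/\tau)$ that is
\emph{consistent}: if $T[i..i+2\tau)=T[j..j+2\tau)$, then $i\in\Sync\Leftrightarrow j\in\Sync$; and
\emph{dense}: for $i\le n-h+1$, we have $\Sync\cap[i..i+\tau)=\emptyset$ if and only if $T[i..i+h)$ is periodic;
\item the lexicographic order of the suffixes $T[s..]$ for $s\in\Sync$.
\end{enumerate}
\end{theorem}

We also apply part (a) to the reversed text.
This lets us compare two $k$-fragments, and find their longest common prefix or suffix, in $\Oh(k)$ time.
We refer to these operations as \emph{LCE queries}.
For each block of $\tau$ positions, we store a bit mask of its elements of $\Sync$ and the number of earlier elements.
This gives constant-time rank, predecessor, and successor queries in $\Sync$.

\myparagraph{Fusion trees}
We only search in small sets, for which the dynamic fusion trees of P\u{a}tra\c{s}cu and Thorup yield the following.

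\begin{theorem}[\cite{PT}]\label{thm:fus}
A set $A$ of $\log^{\Oh(1)}n$ integers with $\Oh(\log n)$ bits each can be sorted, and preprocessed for constant-time rank and select queries, in $\Oh(1+|A|)$ deterministic time.
\end{theorem}

\section{Combinatorics of minimal suffixes}\label{sec:comb}

We need to describe the positions that can still start the minimal suffix when only a prefix of the string is known.

\begin{definition}
Let $I$ be a set of positions in a string $W$.
A position $p\in I$ is a \emph{contender of $I$ in $W$} if there is a string $x$, possibly containing sentinels, such that $W[p..]x\prec W[q..]x$ for all $q\in I\setminus\{p\}$.
\end{definition}

The letters of $W$ before $\min I$ play no role in this definition.
We use the next observation throughout.

\begin{observation}\label{obs:mono}
Let $p$ be a contender of $I$ in $W$, and let $p\in J\sub I$.
Then $p$ is a contender of $J$ in every prefix of $W$ of length at least $\max J$.
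\end{observation}

For all strings $\gamma$ and $t$, we have $\gamma\gamma t\prec\gamma t$ if and only if $\gamma t\prec t$. This has two consequences, the second of which is a well-known property of overlapping occurrences.

\begin{fact}\label{fct:square}
If $W[p-d..p)=W[p..p+d)$ and $p-d,p+d\in I$ for some $d\ge1$, then $p$ is not a contender of $I$ in $W$.
\end{fact}

\begin{lemma}\label{lem:ap}
The occurrences of a string $s$ in $W$ that start in an interval of at most $|s|$ positions form an arithmetic progression, and the suffixes of $W$ starting at them are monotone along this progression.
In particular, if $s$ occurs at $p<q<q'$ and $q'-p<|s|$, then $q$ is not a contender of any set containing $p$ and $q'$.
\end{lemma}
\begin{proof}
Take three consecutive occurrences $p<q<q'$, and let $\alpha=W[p..q)$ and $\beta=W[q..q')$.
The string $s$ is a prefix of both $\alpha s$ and $\beta s$, and $|\alpha\beta|<|s|$.
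Thus $\alpha\beta$ and $\beta\alpha$ are both prefixes of $s$.
They are equal, so $\alpha$ and $\beta$ are powers of a common string $\gamma$.
It follows that $s$ and $\alpha\beta s$ are prefixes of $\gamma^\infty$, so $s$ occurs at every $|\gamma|$-th position from $p$ to $q'$.
Hence $\alpha=\beta=\gamma$, and the three suffixes have the form $\gamma\gamma t,\gamma t,t$.
For the last claim, apply the first one to $Wx$ for every $x$.
\end{proof}

\subsection{Clashes}

Let $W=uy$ with $y$ non-empty, and let $P$ be a non-empty set of positions in $u$.
Positions $p<q$ of $P$ \emph{clash} if $u[p..]$ and $W[q..]$ mismatch.
The position with the larger of these two strings \emph{loses} the clash, and it cannot be a contender of $P$.
Note that we deliberately cut the left suffix at the end of $u$.
As a result, a clash depends on $y$ only through a comparison with one suffix of $u$.

\begin{observation}\label{obs:clash}
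If $u[q..]$ is not a prefix of $u[p..]$, then $p$ and $q$ clash, and the loser does not depend on $y$.
Otherwise, $u[p..]=u[q..]\,x_{p,q}$, where $x_{p,q}$ is the suffix of $u$ of length $q-p$.
In this case $p$ and $q$ clash if and only if $x_{p,q}$ and $y$ mismatch, and then $q$ loses if and only if $y\succ x_{p,q}$.
\end{observation}

Let $p_1<\cdots<p_t$ be the positions of $P$ that lose no clash.
We have $t\ge1$, because $P$ has a contender.
Let $j$ be the largest index with $p_j-p_1<|y|$.
We call $(p_1,p_j,p_{j+1})$ the \emph{triple} of $P$, where $p_{t+1}=\infty$.
The next lemma is the basis of our data structure: all contenders except two start inside a suffix of $W$ that already occurs in $u$.

\begin{lemma}\label{lem:triple}
Every contender of $P$ in $W$ is equal to $p_1$, equal to $p_j$, or at least $p_{j+1}$.
If $j<t$, then $W[p_{j+1}..]$ is a prefix of $u[p_1..]$.
\end{lemma}
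\begin{proof}
Let $s=u[p_1..]$.
For $i>1$, the positions $p_1$ and $p_i$ do not clash, so one of $s$ and $W[p_i..]$ is a prefix of the other.
We have $|W[p_i..]|=|s|+|y|-(p_i-p_1)$.
Hence $W[p_i..]$ is a prefix of $s$ for $i>j$, and $s$ occurs at $p_i$ for $i\le j$.
Since $p_j-p_1<|s|$, Lemma~\ref{lem:ap} excludes $p_2,\ldots,p_{j-1}$.
\end{proof}

\subsection{Lyndon factorizations}

This subsection is needed only in Section~\ref{sec:app}.
We use three standard facts~\cite{Duval,K16}:
\begin{enumerate}[(L1)]
\item a non-empty proper suffix of a Lyndon word $\gamma$ mismatches $\gamma$ and is larger than $\gamma$;
\item the last factor of the Lyndon factorization of a string is its minimal suffix;
\item Lyndon words $\gamma\prec\gamma'$ satisfy $\gamma^\infty\prec\gamma'$.
\end{enumerate}
Let $S=\gamma_1^{\mu_1}\cdots\gamma_m^{\mu_m}$ be the Lyndon factorization of a string without sentinels.
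A position where one of the $\sum_i\mu_i$ factors starts is a \emph{cut}, and a position where one of the $m$ powers starts is a \emph{main cut}.

\begin{lemma}\label{lem:cut}
Let $o$ be the main cut where $\gamma_i^{\mu_i}$ starts.
\begin{enumerate}[(a)]
\item For every $p<o$, we have $S[o..]\prec\gamma_i^\infty\prec S[p..o)$. In particular, $o$ is not the centre of a square.
\item If $U=S[1..o)\gamma_i^{\mu}$ with $\mu\ge1$, then $o$ is a contender of $[1..|U|]$ in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (L2) and (L3), $S[p..o)\succeq\gamma_{i-1}\succ\gamma_i^\infty$.
By downward induction on $i$, the part of $S$ after $\gamma_i^{\mu_i}$ is empty or smaller than $\gamma_{i+1}^\infty\prec\gamma_i$.
Hence $S[o..]\prec\gamma_i^\infty$.
A square centred at $o$ would make some $S[p..o)$ a prefix of $S[o..]$, contrary to these inequalities.

For (b), append $\gamma_i^{|U|}\$$ to $U$.
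The suffixes starting before $o$ are larger than the one at $o$ by (a).
Those starting at a later copy of $\gamma_i$ are larger because they reach $\$$ earlier.
Those starting inside a copy are larger by (L1).
\end{proof}

\section{Answering \CQ}\label{sec:cover}

Let $v=T[\ell..r]$ with $r<n$, and let $w=T[i..i']$ be a non-empty fragment.
To keep the numbering of positions from the text, we write $W=T[1..r]\,w$.
A \emph{cover} of a set $I\sub[\ell..r]$ consists of a set $C\sub I$ of $\Oh(1)$ positions, a position $q\in I\cup\{r+1\}$, and a fragment $f$ of $T$ equal to $W[q..]$, such that:
\begin{itemize}
\item every contender of $I$ in $W$ belongs to $C$ or is at least $q$, and
\item $f=w$ if $q=r+1$, and $f$ lies inside $v$ otherwise.
\end{itemize}

\begin{problem}{\CQ}
Given $v$, $w$, and an interval $I\sub[\ell..r]$, compute a cover of $I$.
\end{problem}

If $u$ is a prefix of $T[1..r]$ and $W=uy$, then the triple of a set $P\sub[\ell..|u|]$ gives a cover of $P$ by Lemma~\ref{lem:triple}.
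Moreover, Observation~\ref{obs:mono} lets us combine covers.

\begin{observation}\label{obs:union}
Suppose that $I_1,\ldots,I_c\sub I$, where $c=\Oh(1)$, together contain all contenders of $I$.
Covers of these sets yield a cover of $I$: take the union of the sets $C$ and the smallest $q$.
\end{observation}

We split $I$ into a constant number of parts according to the distance from $r$.
Distant parts are handled by explicit structures stored at sampled positions (Section~\ref{sec:stations}).
Near $r$, the samples would have to be so dense that we could spend only constant time on each.
There we use synchronizing positions as samples, so that they can share one structure (Section~\ref{sec:windows}).
We begin with two basic tools.

\subsection{Keys}

A position $a$ is an \emph{anchor} if $a-2\tau+1\in\Sync$.
By consistency, this depends only on $T(a-2\tau..a]$.
A possibly empty fragment of $T[1..n)$ is \emph{plain} if none of its positions is an anchor.
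The following lemma replaces the inverse suffix array.

\begin{lemma}\label{lem:key}
A plain fragment of length at least $h$ has a period at most $\tau/3$.
Moreover, after $\Oh(n/\log n)$-time preprocessing, given $Y=z\,T[i..]$ with $z$ plain, we can compute in $\Oh(1)$ time an $\Oh(\log n)$-bit integer $\key(Y)$ so that any two such strings compare as their keys do.
\end{lemma}
\begin{proof}
Let $Y$ be a string of length at most $2n$ whose only letter $\#$ is the last one.
If $|Y|<h$, let $\head(Y)=Y$.
Otherwise, let $\head(Y)$ be the shortest prefix of length at least $h$ whose last $h$ letters are not periodic.

Suppose that $Y[1..h]$ is periodic with shortest period $\pi$, and let $Y[1..j)$ be the longest prefix with period $\pi$.
We claim that $\head(Y)=Y[1..j]$.
Indeed, if $Y(j-h..j]$ had a period $\pi'\le\tau/3$, we would get $Y[j]=Y[j-\pi']=Y[j-\pi'-\pi]=Y[j-\pi]$, a contradiction.
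Thus, if $Y$ is a $2$-fragment, a table lookup and an LCE query determine its head.

By density, a non-periodic fragment of length $h$ contains an anchor.
So for a plain fragment $z$, the head of $z\,T[i..]$ is longer than $z$.
Together with the claim, this proves the first statement.

Let $\code(Y)$ consist of three components: $Y[1..h]$ padded with $\#$ if necessary, a number $D$, and the last letter of $\head(Y)$.
We set $D=0$ if $|\head(Y)|\le h$.
Otherwise, in the notation above, we set $D=j$ if $Y[j]\prec Y[j-\pi]$, and $D=5n-j$ if $Y[j]\succ Y[j-\pi]$.
Among strings with the same periodic beginning, those that break the period downwards come first, in increasing order of $j$.
They are followed by those that break it upwards, in decreasing order of $j$.
Hence equal codes mean equal heads, and strings with distinct codes compare as their codes do.

For a suffix $T[p..]$ of length at least $h$, density provides an element of $\Sync$ among the first $\tau$ of the last $h$ positions of its head.
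Let $s$ be the first such element, and let $\key_0(p)$ consist of $\code(T[p..])$ and the rank of $T[s..]$ from Theorem~\ref{thm:kk}(c).
For shorter suffixes, use rank $0$.
By consistency, equal heads have $s$ at the same offset.
Therefore $\key_0$ orders the suffixes of $T$ correctly.

Finally, the head of $Y=z\,T[i..]$ is longer than $z$, so either $Y=\head(Y)\,T[p..]$ for some $p\le n$, or $Y=\head(Y)$.
We let $\key(Y)$ be $(\code(Y),\key_0(p))$ in the first case and $(\code(Y),0)$ in the second.
Tuples are stored as concatenations of fixed-width fields.
\end{proof}

\subsection{Short intervals and intervals with a long context}

We call an interval \emph{short} if it has at most $3\tau$ positions.

\begin{lemma}\label{lem:short}
After $\Oh(n/\log n)$-time preprocessing, \CQ with a short interval $I$ take $\Oh(1)$ time.
\end{lemma}
\begin{proof}
Write $W=uy$ with $|u|=\max I$.
Positions in $I$ differ by less than $|I|$.
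By Observation~\ref{obs:clash}, the triple of $I$ is thus determined, up to a shift, by the last $|I|$ letters of $u$ and the first $\min(|I|,|y|)$ letters of $y$.
We tabulate it.
\end{proof}

The next lemma is a packed counterpart of a tool from~\cite{Babenko,K16}.

\begin{lemma}\label{lem:two}
After $\Oh(n/\log n)$-time preprocessing, given an interval $K$ with $\max K+|K|\le n$, we can compute in $\Oh(1)$ time a set $C(K)\sub K$ of at most two positions that contains all contenders of $K$ in $T[1..\max K+|K|]$.
\end{lemma}
\begin{proof}
First, we show how to find the smallest suffix of $T$ starting in a given interval $I\sub[1..n)$.
If $I$ is short, we apply Lemma~\ref{lem:short} with $r=\max I$ and $w=T(r..n]$.
As $w$ contains $\#$, the cover has $q=r+1$, and it remains to compare the elements of $C$.
We store the key of the smallest suffix for each aligned block of $\tau$ positions, and we build a linear-time range minimum structure~\cite{BFC} over these $\Oh(n/\tau)$ keys.
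An arbitrary interval consists of whole blocks and at most two short intervals.

Now let $s$ be the smallest of the strings $T[p..p+|K|)$ for $p\in K$.
Every contender is an occurrence of $s$.
By Lemma~\ref{lem:ap}, it is the first or the last occurrence in $K$.
We find the positions $p,p'\in K$ of the smallest and the second smallest suffix.
Clearly $s$ occurs at $p$, and this is the only occurrence in $K$ unless $s$ also occurs at $p'$.
If it does, monotonicity shows that $d=|p-p'|$ is the difference of the progression.
Two LCE queries give the maximal fragment with period $d$ containing both occurrences.
The occurrences in $K$ are exactly the positions congruent to $p$ modulo $d$ at which $s$ fits inside this fragment, so we obtain the first and the last of them.
\end{proof}

\subsection{Positions far from the end}\label{sec:stations}

Fix a query and a \emph{pivot} $a\in[\ell..r]$.
We split $W=uy$ at the pivot and extend $y$ to the end of the text:
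\[u=T[1..a],\qquad y=T(a..r]\,w,\qquad \hat y=T(a..r]\,T[i..].\]
Let $P\sub[\ell..a]$.
A set $E$ of positions is \emph{adequate} for $P$ if it contains $a-(q-p)+1$, the starting position of $x_{p,q}$, for all $p<q$ in $P$ such that $u[q..]$ is a prefix of $u[p..]$.
The \emph{profile} of the query is $(\rho,L^-,L^+,|y|)$.
Here $\rho$ is the number of positions $e\in E$ with $T[e..]\prec\hat y$, and $L^-$ and $L^+$ are the $\lcp$ values of $\hat y$ with the $\rho$-th and the $(\rho+1)$-th smallest suffix starting in $E$ (or $0$ if there is no such suffix).
If $E$ is stored in sorted order of suffixes, then $\rho$ yields the whole profile in constant time.

\begin{lemma}\label{lem:profile}
Let $E$ be adequate for $P$.
The triple of $P$ can be computed in time polynomial in $|P|+|E|$ from the profile, the relative positions of $a$ and the elements of $P$ and $E$, and the order and pairwise $\lcp$ values of the suffixes of $T$ starting in $P\cup E$.
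The numbers $L^-,L^+,|y|$ are only compared with one another, with these $\lcp$ values, and with differences of positions in $P$.
The result does not change if these three numbers and all $\lcp$ values are truncated at a common bound greater than $a-\ell$.
\end{lemma}
\begin{proof}
Consider $p<q$ in $P$.
If $\lcp(T[p..],T[q..])\le a-q$, then $p$ and $q$ clash, and the one with the larger suffix of $T$ loses.
Otherwise, $x_{p,q}$ starts at some $e\in E$.
The rank $\rho$ tells whether $T[e..]\prec\hat y$.
If so, $\lcp(T[e..],\hat y)$ is the minimum of $L^-$ and the $\lcp$ value of $T[e..]$ with the $\rho$-th suffix.
If not, the symmetric formula with $L^+$ holds.
The strings $x_{p,q}$ and $y$ mismatch exactly when $\lcp(T[e..],\hat y)<\min(q-p,|y|)$, and then they compare as $T[e..]$ and $\hat y$ do.
By Observation~\ref{obs:clash}, this determines all clashes.
It remains to compare differences of positions with $|y|$.
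Each of these tests is against a number at most $a-\ell$, so truncation is harmless.
\end{proof}

We call the following component a \emph{station}.

\begin{lemma}\label{lem:station}
There is a constant integer $\kappa\ge1$ with the following property.
Given $a<n$ and $1\le b\le R\le n$, let $t=2+\ceil{\log(R/b)}$.
In $\Oh(t^\kappa)$ time we can build a structure, the station $(a,b,R)$, that answers in $\Oh(1)$ time all \CQ with $r\ge a$ and $I\sub(a-R..a-b]$.
\end{lemma}
\begin{proof}
The blocks $K_j=(a-2^{j+1}b..a-2^jb]\cap[1..n]$ for $0\le j\le t-2$ contain every admissible $I$.
Every interval $K$ inside a block satisfies $\max K+|K|\le a\le r$, so $C(K)$ contains all contenders of $K$ in $W$.
Let $P_a=\bigcup_jC(K_j)$ and $E=\{a-(q-p)+1: p,q\in P_a,\ p<q\}$.

The interval $I$ consists of at most two parts of blocks, covered by Lemma~\ref{lem:two}, and a union $I'$ of consecutive blocks.
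By Observation~\ref{obs:union}, it suffices to find the triple of $P=P_a\cap I'$, for which $E$ is adequate.
We store in a fusion tree all differences of positions in $P_a$ and all $\lcp$ values between suffixes starting in $P_a\cup E$.
By Lemma~\ref{lem:profile}, the triple is determined by the first and last block of $I'$, by $\rho$, and by the order of $L^-,L^+,|y|$ relative to one another and to the stored numbers.
There are $t^{\Oh(1)}$ combinations, and we tabulate the triples for all of them in $t^{\Oh(1)}$ time.

It remains to compute $\rho$.
We cannot use $\key(\hat y)$, since $T(a..r]$ need not be plain.
Instead, let $X=T[a+1..]$ and $\lambda_e=\lcp(T[e..],X)$ for $e\in E$.
The value of $\rho$ for $\hat y=X$ is stored.
Otherwise, $\hat y$ and $X$ mismatch, and $L=\lcp(\hat y,X)$ is at least $r-a$.
Hence $\hat y[L+1..]$ is a suffix of $T$.
The inequality $T[e..]\prec\hat y$ is equivalent to
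\[T[e..]\prec X\ \text{ if }\lambda_e<L,\qquad
X\prec\hat y\ \text{ if }\lambda_e>L,\qquad
T[e+\lambda_e..]\prec\hat y[L+1..]\ \text{ if }\lambda_e=L.\]
A fusion tree on the values $\lambda_e$, with precomputed counts, handles the first two cases.
For the third, we store for each of these values $\lambda$ a fusion tree on $\{\key(T[e+\lambda..]):\lambda_e=\lambda\}$.
All the trees have $t^{\Oh(1)}=\log^{\Oh(1)}n$ elements, so Theorem~\ref{thm:fus} applies.
\end{proof}

\subsection{Positions close to the end}\label{sec:windows}

Let $g=\ceil{\log\log n}^\kappa$ and $B=2\tau g$.
A station at every $\tau$-th position would be too expensive by a factor polynomial in $\log g$.
The remedy is that, if the pivot is an anchor, then each relevant string $x_{p,q}$ also starts right after an anchor.
One set $E$ is then adequate for all pivots in a neighbourhood.

\begin{lemma}\label{lem:window}
After $\Oh(n/\log n)$-time preprocessing, \CQ with $I\sub(r-B..r]$ take $\Oh(1)$ time.
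\end{lemma}
\begin{proof}
We may shrink $v$ so that $\ell=\min I$.
Then $[\ell..r]$ is contained in one of the \emph{windows} $J=(jB..(j+2)B]\cap[1..n)$, $j\ge0$.
Let $n_J$ be the number of anchors in $J$.
We will spend $\Oh(g+n_J)$ time on $J$.
There are $\Oh(n/B)$ windows and each anchor lies in at most two, so the total is $\Oh(n/\tau)$.

\smallskip\noindent\emph{Windows with $n_J>g^2$.}
We build the station $(a,\tau,B)$ for each multiple $a\in J$ of $\tau$.
This takes $\Oh(g\log^\kappa g)=\Oh(n_J)$ time.
At query time, let $a$ be the largest multiple of $\tau$ not exceeding $r$.
The part $I\cap[1..a-\tau]$, if non-empty, is covered by the station at $a$, and the rest of $I$ is short.

\smallskip\noindent\emph{Windows with $n_J\le g^2$.}
Let $P_J$ be the union of the sets $C(K)$ over the aligned blocks $K\sub J$ of $\tau$ positions with $\max K+\tau\le n$.
Let $E_J=\{a+1: a\in J\text{ is an anchor}\}$.
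Using keys and Theorem~\ref{thm:fus}, we sort the suffixes starting in $P_J\cup E_J$, and we build a fusion tree on the keys of those starting in $E_J$.
The \emph{descriptor} of $J$ lists the elements of $P_J\cup E_J$ in this sorted order.
For each element it records its offset in $J$, its membership in $P_J$ and in $E_J$, and the $\lcp$ value with the preceding suffix, truncated at $B$.
The descriptor determines all pairwise truncated $\lcp$ values.
It has $\Oh(g^2\log B)=(\log\log n)^{\Oh(1)}$ bits, and it is computed in $\Oh(g+n_J)$ time.

All windows share one table.
It is indexed by a descriptor, the offsets of a pivot and of the endpoints of an interval $I'$, and a profile truncated at $B$.
The entry is the triple of $P_J\cap I'$ that the algorithm of Lemma~\ref{lem:profile} computes with $E=E_J$.
Entries for which the algorithm is not applicable are arbitrary.
The index has $o(\log n)$ bits, so the table is filled in $n^{o(1)}$ time.

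Consider a query.
Let $a$ be the last anchor in $[\ell..r]$, or $\ell-1$ if there is none, so that $T(a..r]$ is plain.
We split $I$ into three parts and apply Observation~\ref{obs:union}.
\begin{itemize}
\item The part $I\cap(a..r]$ is short, or it lies in a fragment with a period $\pi\le\tau/3$ by Lemma~\ref{lem:key}.
In the latter case, Fact~\ref{fct:square} confines its contenders to its first $\pi$ and last $\pi$ positions, which form two short intervals.
\item The part $I\cap(a-2\tau..a]$ is short.
\item The part $I\cap[1..a-2\tau]$, if non-empty, consists of at most two short intervals and a union $I'$ of aligned blocks.
Each of these blocks is followed by at least $\tau$ letters of $v$, so $P=P_J\cap I'$ contains all contenders of $I'$.
\end{itemize}
It remains to find the triple of $P$ for the pivot $a$, which is an anchor whenever $P\ne\emptyset$.
Suppose that $p<q$ belong to $P$ and $T[q..a]$ is a prefix of $T[p..a]$.
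Since $q\le a-2\tau$, the $2\tau$ letters ending at $a$ are equal to those ending at $a-(q-p)$.
By consistency, $a-(q-p)$ is an anchor, and it lies in $[p..a]\sub J$.
Thus $E_J$ is adequate for $P$.
Since $T(a..r]$ is plain, we can compute $\key(\hat y)$ and obtain $\rho$ from the fusion tree of $J$.
This gives the profile.
As $a-\ell<B$, the table returns the correct triple.
\end{proof}

Two layers of stations bridge the distance between a window and the whole text.

\begin{theorem}\label{thm:cover}
After $\Oh(n/\log n)$-time preprocessing, \CQ can be answered in $\Oh(1)$ time.
\end{theorem}
\begin{proof}
Let $b_1=\tau g$ and $b_2=\ceil{\log n}^{\kappa+1}$.
We build the station $(a,b_2,n)$ for each multiple $a$ of $b_2$, and the station $(a,b_1,2b_2)$ for each multiple $a$ of $b_1$.
The total time is
\[\Oh\Big(\frac n{b_2}\log^\kappa n+\frac n{b_1}(\log\log n)^\kappa\Big)=\Oh\Big(\frac n{\log n}\Big).\]
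Given a query, let $a_j$ be the largest multiple of $b_j$ not exceeding $r$.
The station at $a_2$ covers the positions of $I$ up to $a_2-b_2$.
The other positions exceed $r-2b_2\ge a_1-2b_2$, so the station at $a_1$ covers those of them up to $a_1-b_1$.
The remaining positions exceed $r-2b_1=r-B$, and Lemma~\ref{lem:window} covers them.
\end{proof}

\section{Answering \GMSQ}\label{sec:gmsq}

Let $S=v_1\cdots v_k$ be a $k$-fragment without sentinels, and let $v_{k+1}$ be one of the sentinels $T[1]=\$$ and $T[n]=\#$.
We write $Z_j=v_1\cdots v_j$ and $Z=Z_{k+1}$.
Our task is to find the position $o\in[1..|S|]$ that minimizes $Z[o..]$.
For $v_{k+1}=\#$, this is the starting position of $\MinSuf(S)$.
We first generate $\Oh(k)$ candidates and then compare them.

\subsection{Generating candidates}

A cover replaces two fragments by one, at the price of $\Oh(1)$ candidates.
We apply this repeatedly from left to right.

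\begin{lemma}\label{lem:cand}
Given $\theta\in[1..|S|]$, we can compute in $\Oh(k)$ time a sorted set $C\sub[1..\theta]$ of size $\Oh(k)$ that contains all contenders of $[1..\theta]$ in $Z$.
For each $j\in[1..k]$, we also obtain a position $q_j\le|Z_j|$ and a fragment $f_j$ of $T$ equal to $Z_j[q_j..]$ such that
\begin{equation}\label{eq:inv}
\text{every contender of $[1..\min(\theta,|Z_j|)]$ in $Z_j$ belongs to $C$ or is at least $q_j$.}
\end{equation}
\end{lemma}
\begin{proof}
We start with $C=\emptyset$, $q_1=1$, and $f_1=v_1$.
For $j=1,\ldots,k$, let $I=[q_j..\min(\theta,|Z_j|)]$.
We identify the positions of $Z_j[q_j..]$ with those of $f_j$, and we compute a cover $(C',q_{j+1},f_{j+1})$ of $I$ for $v=f_j$ and $w=v_{j+1}$.
If $I$ is empty, this is the trivial cover with $q_{j+1}=|Z_j|+1$.
We append to $C$ the elements of $C'$ that are smaller than $q_{j+1}$.
They lie in $[q_j..q_{j+1})$, and $q_j\le q_{j+1}$, so $C$ is easily kept sorted.

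To prove \eqref{eq:inv} for $j+1$, consider a contender $p$ in $Z_{j+1}$.
If $p>|Z_j|$, then $p\ge q_{j+1}$.
Otherwise, by Observation~\ref{obs:mono} and \eqref{eq:inv} for $j$, either $p$ was already in $C$ or $p\in I$.
In the latter case $p$ is a contender of $I$ in $Z_{j+1}$, so $p\in C'$ or $p\ge q_{j+1}$.

Finally, $f_{k+1}$ ends with a sentinel, so it cannot lie inside $f_k$.
Hence $q_{k+1}=|S|+1$, and \eqref{eq:inv} for $k+1$ is the first claim.
\end{proof}

\subsection{Comparing candidates}\label{sec:tour}

One comparison between suffixes of $Z$ may take $\Theta(k)$ time.
However, it also reveals two representations of the common prefix, and we may keep the one with fewer fragments.
We store a string as a \emph{stack} of non-empty fragments, with the first fragment on top.
Stacks start empty and support three operations:
\begin{itemize}
\item \emph{push} prepends a fragment;
\item \emph{drop} removes a prefix of a given length;
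\item \emph{match} reports the order of the strings in two stacks and the length $L$ of their longest common prefix.
Then the caller chooses one stack to be \emph{consumed}, which loses its first $L$ letters. The other stack keeps its string.
\end{itemize}

\begin{lemma}\label{lem:stack}
Any sequence of these operations takes time linear in its length.
\end{lemma}
\begin{proof}
Let the potential be the total number of fragments in all stacks.
Push and drop clearly take amortized constant time.
In a match, suppose that the common prefix intersects $\alpha$ fragments of one stack and $\beta$ fragments of the other.
We find it with $\Oh(1+\alpha+\beta)$ LCE queries on single fragments.
We drop it from both stacks, which removes at least $\alpha+\beta-2$ fragments.
Onto the stack that is not consumed, we push back the representation with $\min(\alpha,\beta)$ fragments.
The potential falls by at least $\max(\alpha,\beta)-2$, which pays for the work.
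\end{proof}

Given a non-empty sorted set $C\sub[1..|S|]$ of candidates, we run the following \emph{tournament}.
It maintains a \emph{champion} $e$ and a \emph{challenger} $c>e$, initially the first two candidates, and two stacks that hold $Z[e..]$ and $Z[c..]$.
In each round we match the stacks.
Let $L=\lcp(Z[e..],Z[c..])$, and let $p\in\{e,c\}$ be the position with the larger suffix.
The other position is the champion for the next round.
The stack of $p$ is consumed, so it now holds $Z[p+L..]$.
The next challenger is the first candidate that is greater than $c$ and at least $p+L$, and one drop adjusts the consumed stack to it.
The tournament ends when there is no challenger.

\begin{lemma}\label{lem:tour}
The tournament takes $\Oh(k+|C|)$ time.
Successive champions have increasing positions and decreasing suffixes.
If $o\in C$ satisfies $Z[o..]\prec Z[p..]$ for all $p<o$ but is never a champion, then $o$ is the centre of a square in $S$, and $Z[o'..]\prec Z[o..]$ for some $o'\le|S|$.
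\end{lemma}
\begin{proof}
The challenger moves right in each round, so Lemma~\ref{lem:stack} gives the running time.
The second claim is immediate.

The position $o$ would become a champion if it were the first candidate or a challenger.
So it is skipped in some round, that is, $c<o<p+L$.
Write $o=p+\delta$, and let $p'$ be the winner of that round.
Since $\delta<L$, the position $o'=p'+\delta$ satisfies $Z[o'..]\prec Z[o..]$.
The common prefix does not include the sentinel, so $o'\le|S|$.
By the assumption on $o$, we have $o'>o$, which means that $p=e$ and $p'=c$.
The fragment $S[e..c+L)$ has period $d=c-e$, and it contains $S[o-d..o+d)$.
The latter is a square centred at $o$.
\end{proof}

\begin{corollary}\label{cor:best}
For either sentinel, the position $o\in[1..|S|]$ minimizing $Z[o..]$ can be found in $\Oh(k)$ time.
\end{corollary}
\begin{proof}
The position $o$ is a contender, so it belongs to the set $C$ of Lemma~\ref{lem:cand} for $\theta=|S|$.
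By Lemma~\ref{lem:tour}, it becomes a champion, and it is necessarily the last one.
\end{proof}

The main theorem of~\cite{K16} also covers \AMSQ, which ask for $\MinSuf(v,w)$ given a fragment $v$ and a $k$-fragment $w$.
We retain its query time for them.

\begin{lemma}\label{lem:aux}
\AMSQ can be answered in $\Oh(k)$ time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cand} with $Z=vw\#$ and $\theta=|v|$.
The best position in $[1..|v|]$ belongs to $C$.
Consider clashes with respect to $u=v$ and $y=w\#$, and keep $y$ in a stack.
By Observation~\ref{obs:clash}, testing a clash takes an LCE query and a match of $y$ against the single fragment $x_{p,q}$.
We put $x_{p,q}$ in a temporary stack, which we consume and empty.
Each test thus takes amortized constant time.

Insert the candidates into a pool one by one.
Whenever the pool contains three positions $p<q<q'$, test the pairs $(p,q)$ and $(p,q')$.
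If there is a clash, delete its loser.
Otherwise $v[p..]$ occurs in $Z$ at $q$ and at $q'$, because a suffix of $Z$ ends with $\#$ and cannot be a prefix of $v[p..]$.
Then Lemma~\ref{lem:ap} lets us delete $q$.
At the end, compare the at most two remaining suffixes and $w\#$ directly, in $\Oh(k)$ time.
\end{proof}

Returning to the original alphabet as described in Section~\ref{sec:prelim}, we obtain our main result.

\begin{theorem}\label{thm:main}
Given a packed text of length $n$ over an alphabet of size $\sigma=n^{\Oh(1)}$, one can deterministically construct in $\Oh(n/\log_\sigma n)$ time a data structure of $\Oh(n/\log_\sigma n)$ words that answers \GMSQ and \AMSQ in $\Oh(k)$ time.
\end{theorem}

Simple arguments show that these bounds are tight. In the space bound, the text counts as part of the data structure if it is kept.

\begin{proposition}\label{prop:lower}
For words of $\Theta(\log n)$ bits and $2\le\sigma=n^{\Oh(1)}$, every deterministic solution to \GMSQ needs $\Omega(k)$ time per query, $\Omega(n/\log_\sigma n)$ words of space (already for $k=2$), and $\Omega(n/\log_\sigma n)$ time for the construction and one query together (already for $k=1$).
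\end{proposition}
\begin{proof}
Changing any letter of $11\cdots1$ other than the last one to $0$ changes the position of the minimal suffix.
Applied to a query made of $k$ one-letter fragments, this shows that $k-1$ of them must be read.
Applied to the whole text, it shows that all but $\Oh(1)$ input words must be read.

For the space bound, let $\sigma'=\min(\sigma,\floor{n/2})$.
Consider the texts that start with the letters $0,1,\ldots,\sigma'-1$ and continue with an arbitrary string over these letters.
The minimal suffix of a two-letter string $cc'$ has length $2$ exactly when $c\prec c'$.
Thus the answers determine the text, which requires $(n-\sigma')\log\sigma'=\Omega(n\log\sigma)$ bits.
\end{proof}

The space bound uses $k=2$.
For $k=1$ and a large alphabet, we do not rule out a smaller encoding that discards the text.

\section{Applications}\label{sec:app}

The sentinel $\$$ in Corollary~\ref{cor:best} gives the other extremal queries.

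\begin{corollary}\label{cor:rot}
With $\Oh(n/\log_\sigma n)$ space and construction time, the maximal suffix, the minimal rotation, and the maximal rotation of a $k$-fragment can be found in $\Oh(k)$ time.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:best} to $SS\$$.
The suffix at a position $p$ in the second copy of $S$ is larger than the suffix at $p-|S|$, since the two agree until the former reaches $\$$.
So the best position lies in the first copy, and the $|S|$ letters starting there form the minimal rotation.

For the maximization problems, we build a second structure for the reversed order of the original letters.
It gives the maximal rotation in the same way.
Moreover, $S[p..]$ is the maximal suffix exactly when $S[p..]\$$ is minimal in this order, with $\$$ still the largest letter.
\end{proof}

By (L2), a Lyndon factorization can be computed by repeatedly removing the minimal suffix.
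Done naively, this costs $\Oh(k)$ time per factor.
We show that one tournament provides enough information for all the factors.

\begin{theorem}\label{thm:lyndon}
The data structure of Theorem~\ref{thm:main} computes the Lyndon factorization $\gamma_1^{\mu_1}\cdots\gamma_m^{\mu_m}$ of a $k$-fragment $S$, given by the lengths $|\gamma_i|$ and the exponents $\mu_i$, in $\Oh(k+m)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cand} with $Z=S\#$ and $\theta=|S|$, add position $1$ to $C$, and run the tournament, recording all champions.
By Lemmas~\ref{lem:cut}(a) and~\ref{lem:tour}, every main cut in $C$ is a champion.
Set $q_0=1$ and let $f_0$ be empty.

We split $S$ from right to left into \emph{segments}, each consisting of whole factors from one power $\gamma_i^{\mu_i}$.
Let $b$ be the start of the last segment found, initially $|S|+1$.
While $b>1$, we perform the following step.
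Let position $b-1$ lie in $v_{j+1}$.
Then $V=S[q_j..b)$ is a $2$-fragment, consisting of $f_j$ and a prefix of $v_{j+1}$.
In constant time we compute $\gamma'=\MinSuf(V)$ and the longest power of $\gamma'$ that is a suffix of $V$.
Denote this power by $S[o'..b)$, and let $e$ be the last champion before $b$.
If $e<o'$ and $S[e..b)\prec S[o'..b)$, the next segment starts at $e$.
Otherwise it starts at $o'$.

\smallskip\noindent\emph{Correctness.}
Let $\gamma$ be the factor ending at $b-1$, and let $o$ be the main cut of its power.
By (L2), $\gamma=\MinSuf(S[1..b))$.
We must show that the chosen position is a cut in $[o..b)$.

Suppose that $o\ge q_j$.
Then $\gamma'=\gamma$, and $o'=o$ because $o$ is not the centre of a square.
If $e<o$, then $S[o..b)\preceq S[o..]\prec S[e..o)\prec S[e..b)$ by Lemma~\ref{lem:cut}(a).
So the step chooses $o$.

Suppose that $o<q_j$.
By Lemma~\ref{lem:cut}(b) and Observation~\ref{obs:mono}, $o$ is a contender of $[1..|Z_j|]$ in $Z_j$.
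By \eqref{eq:inv} it belongs to $C$, so it is a champion.
Hence $o\le e<b$ and $S[e..]\preceq S[o..]$.
By (L1), $e$ does not lie strictly inside a copy of $\gamma$, so it is a cut.
If $|V|\ge|\gamma|$, then $\gamma'=\gamma$ and $o'$ is a cut in $[o..b)$ as well, so either choice is valid.
If $|V|<|\gamma|$, then $S[o'..b)$ is a proper suffix of $\gamma$.
In this case $e<o'$ and $S[e..b)\prec S[o'..b)$ by (L1), so the step chooses $e$.

\smallskip\noindent\emph{Running time.}
At most $m$ steps have $o\ge q_j$, and at most $|C|$ steps choose $e$.
Any other step chooses a position $o'$ with $o<q_j\le o'<q_j+|\gamma|$.
The next step then has the same $o$ and $\gamma$.
It either has a smaller $j$, or it has $|V|<|\gamma|$ and chooses $e$.
The number of steps is therefore $\Oh(k+m)$.

Both $j$ and $e$ only decrease.
We keep $S[e..]$ in a stack, using $\Oh(k+|C|)$ pushes in total.
When $e<o'$, comparing $S[e..b)$ with $S[o'..b)$ is the same as comparing $S[e..]$ with $S[o'..b)$.
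We do this by matching the stack against a temporary stack with at most two fragments, which we consume and empty.
By Lemma~\ref{lem:stack}, each step takes amortized constant time.

Finally, the segments split $v_1,\ldots,v_k$ into $\Oh(k+m)$ fragments.
We obtain the factor of each segment as its minimal suffix, and we merge adjacent segments with equal factors.
Each segment takes part in one minimal suffix query and at most two comparisons, so this takes $\Oh(k+m)$ time in total.
\end{proof}

\end{document}
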